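\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newcommand{\eoe}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangle$}}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\Cy}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SSS}{\mathbb S}
\newcommand{\W}{\mathbb W}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
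\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Pfin}{\mathfrak P_{\mathrm{fin}}}
\newcommand{\Fr}{\mathfrak F}
\newcommand{\Lat}{\mathfrak L}
\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mal}{mal}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\id}{id}

\title{Distributivity of the primitive positive constructability poset and the lattice of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Starke, and Vucaj showed that finite smooth digraphs, ordered by pp-constructability, form a distributive lattice, and they described this lattice. We extend both parts of their theorem. We prove that the poset of \emph{all} finite structures is a distributive meet-semilattice, and even has relative pseudocomplements. We extend the description from a single permutation to arbitrary permutation groups; their types correspond to quotient-closed sets of finite groups with trivial Frattini subgroup. Moreover, every finite structure that is pp-constructed by a finite permutation group is equivalent to a permutation group or to a single directed edge. We characterize these structures by height~1 conditions and by forbidden structures, and we obtain a decidable criterion for a finite structure to be equivalent to a smooth digraph.
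\end{abstract}

\tableofcontents

\section{Introduction}

The complexity of the \emph{constraint satisfaction problem} (CSP) of a finite structure depends only on the position of the structure in a certain poset. If $\A$ \emph{pp-constructs} $\B$, written $\A\le\B$, then the CSP of $\B$ reduces to that of $\A$ in logarithmic space~\cite{BOP}. The resulting poset $\Pfin$ has the complete graph $\K_3$ as its least element. By the theorem of Bulatov and Zhuk~\cite{Bulatov,Zhuk}, all other elements have CSPs in P. Algebraically, $\Pfin$ is the poset of clones on finite sets ordered by minor-preserving maps~\cite{BOP}.

Only some parts of $\Pfin$ have been described. They include two-element structures~\cite{BV}, their meets~\cite{Olsak}, and the self-dual clones and the Mal'cev clones on three elements~\cite{BVZ,FKRV}. Our starting point is the work of Bodirsky, Starke, and Vucaj~\cite{BSV} on finite \emph{smooth digraphs}, the digraphs without sources and sinks. By~\cite{BKN}, such a digraph is equivalent to $\K_3$ or to a disjoint union of directed cycles, that is, to the graph of a permutation. The main theorem of~\cite{BSV} says that smooth digraphs form a distributive lattice, in which a union of cycles is determined by the \emph{prime cyclic loop conditions} that it violates.

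Later work has clarified the top of the poset. Bodirsky and Starke~\cite{BS} found the maximal digraphs below the single directed edge. Meyer and Starke~\cite{MS} found all lower covers of the edge in $\Pfin$: the transitive tournament on three vertices, and one group action for each finite simple group. Their proof uses a criterion for being pp-constructed by the edge, which strengthens a result of Vucaj and Zhuk~\cite{VZ}.

In the present article we improve the theorem of~\cite{BSV} in three ways.

Firstly, \emph{distributivity needs no assumption on the structures}. For all finite $\A$ and $\B$ there is a greatest finite structure whose meet with $\B$ pp-constructs $\A$. Hence $\Pfin$ is a distributive meet-semilattice, and each of its sublattices is distributive (Theorem~\ref{thm:residual} and Corollary~\ref{cor:distributive}). The closest earlier result is due to Juhrich~\cite{Juhrich}, who showed that several homomorphism orders of \emph{minions} are Heyting algebras. This does not settle the case of clones, since distributivity does not pass to subsemilattices. What has to be shown is that the relative pseudocomplement is again the type of a single finite structure.

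Secondly, \emph{the classification extends to all permutation groups}. Square-free numbers under divisibility are replaced by the poset $\Fr$ of finite groups with trivial Frattini subgroup, ordered by taking quotients. Finite permutation groups, together with the edge, correspond to the finite downsets of $\Fr$. Permutation groups on arbitrary sets, compared by minor-preserving maps, correspond to all downsets (Corollaries~\ref{cor:alltypes} and~\ref{cor:finitetypes}). We take from~\cite{MS} the structures and conditions attached to group actions, as well as the idea of passing to minimal subgroups without a fixed point.

Thirdly, \emph{the classification is complete inside $\Pfin$}. Every finite structure above a finite permutation group is equivalent to a permutation group or to the edge. This happens if and only if the structure has a quasi Mal'cev polymorphism and, for all $n$, a polymorphism that is symmetric in $x_1,\dots,x_n$ and satisfies
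\[ s(z,x,\dots,x)\approx s(x,x,\dots,x). \]
It suffices to check $n$ up to the size of the structure (Theorem~\ref{thm:finite}). Thus the results of~\cite{BSV} describe, up to the edge, \emph{all} finite structures that are pp-constructed by unions of cycles. We also prove a converse to the separation theorem of~\cite{BSV}: prime cyclic loop conditions decide which finite structures pp-construct $\A$ only if $\A$ is equivalent to a smooth digraph (Corollary~\ref{cor:smooth}).

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and states the results that we cite. In Section~\ref{sec:exp} we prove distributivity. Section~\ref{sec:sym} reduces the conditions given by group actions to one condition for each group in $\Fr$. In Section~\ref{sec:perm} we construct minor-preserving maps by induction on the arity (Theorem~\ref{thm:lifting}) and classify permutation groups. In Section~\ref{sec:anchored} we determine the finite structures to which this construction applies, and the obstructions to it. In Section~\ref{sec:lattice} we combine these results with distributivity to describe the filter of $\Pfin$ generated by the permutation groups and the obstructions (Theorem~\ref{thm:filter}), and we return to smooth digraphs.

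\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
\item We write $[n]\coloneqq\{1,\dots,n\}$, and $\Z_n$ for the cyclic group of order $n$.
\item Structures are relational, and their domains and relations are nonempty. A structure is \emph{finite} if its domain is finite. We write $\A\to\B$ if there is a homomorphism.
\item $\Cy_{a_1,\dots,a_k}$ is the disjoint union of directed cycles of lengths $a_1,\dots,a_k$.
\item A \emph{$K$-map} is a map that commutes with given actions of a group $K$.
\item The \emph{Frattini subgroup} $\Phi(K)$ of a finite group $K$ is the intersection of its maximal subgroups, and $\Phi(1)=1$. Recall that $K/\Phi(K)$ has trivial Frattini subgroup, and that a surjection $L\to K$ maps $\Phi(L)$ into $\Phi(K)$.
\item Simple groups are finite and nontrivial, and may be abelian.
\end{itemize}

\subsection{The pp-constructability poset}

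A \emph{clone} $\cC$ on a set $D$ is a set of operations that contains the projections and is closed under composition. For a nonempty finite set $I$ we write $\cC^{(I)}$ for its operations $D^I\to D$, and $\pi_i$ for the projections. We abbreviate $\cC^{([n])}$ by $\cC^{(n)}$. For $\sigma\colon I\to J$ the \emph{minor} $f_\sigma\in\cC^{(J)}$ of $f\in\cC^{(I)}$ is given by $f_\sigma(t)\coloneqq f(t\circ\sigma)$. Thus $(f_\sigma)_\tau=f_{\tau\sigma}$. We write $\cC\le\cD$ if there is a \emph{minor-preserving} map $\xi\colon\cC\to\cD$, that is, a map that preserves arities and satisfies $\xi(f_\sigma)=\xi(f)_\sigma$.

The \emph{polymorphism clone} $\Pol(\A)$ consists of the homomorphisms from finite powers of $\A$ to $\A$. We write $\A\le\B$ if $\Pol(\A)\le\Pol(\B)$, and $\A\equiv\B$ if $\A\le\B\le\A$. In the latter case $\A$ and $\B$ are \emph{equivalent}, or of the same \emph{type}. For finite structures this is the pp-constructability order.

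\begin{theorem}[\cite{BOP}]\label{thm:bop}
Let $\A$ and $\B$ be finite. Then $\A\le\B$ if and only if $\A$ pp-constructs $\B$, that is, $\B$ is homomorphically equivalent to a pp-power of $\A$. Moreover, $\Pol(\A)$ is equivalent to an idempotent clone on a set with at most $|A|$ elements.
\end{theorem}

The poset $\Pfin$ consists of the types of finite structures. We do not distinguish a structure from its type when no confusion can arise. The greatest element is $\Cy_1$, and finite meets exist. Indeed, let $\A\wedge\B$ be the structure on $A\times B$ whose relations are the kernels of the two projections and the preimages of the relations of $\A$ and $\B$. Then $\Pol(\A\wedge\B)$ is the product clone $\Pol(\A)\times\Pol(\B)$.

\subsection{Height 1 identities}

A \emph{height 1 condition} is a finite set of identities $f_\sigma\approx g_\tau$. We write $\cC\models\Sigma$ if the symbols in $\Sigma$ can be interpreted in $\cC$ so that the identities hold, and $\A\models\Sigma$ if $\Pol(\A)\models\Sigma$. Minor-preserving maps preserve such conditions, and a product of clones satisfies one if and only if all factors do. We write $\Sigma\Rightarrow\Gamma$ if every clone that satisfies $\Sigma$ satisfies $\Gamma$.

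A \emph{Mal'cev operation} satisfies $\mal(x,y,y)=\mal(y,y,x)=x$. The corresponding height~1 condition $f(x,y,y)\approx f(y,y,x)\approx f(x,x,x)$ is called \emph{quasi Mal'cev}. A \emph{majority operation} satisfies $\maj(x,x,y)=\maj(x,y,x)=\maj(y,x,x)=x$. A \emph{Pixley clone} is a clone that contains a Mal'cev operation and a majority operation.

A \emph{$\cC$-algebra} is a member of the variety generated by the algebra $(D;\cC)$. Under composition, $\cC^{(I)}$ is a $\cC$-algebra, and the maps $f\mapsto f_\sigma$ are homomorphisms. We need two standard results.

\begin{theorem}[Pixley, J\'onsson; see \cite{BuS,KP}]\label{thm:pixley}
Let $\cC$ be a Pixley clone on a set with $d$ elements, and let $F$ be a $\cC$-algebra.
\begin{enumerate}
\item The congruences of $F$ permute and form a distributive lattice.
\item If $\theta_1,\dots,\theta_r$ are congruences and $(b_i,b_j)\in\theta_i\vee\theta_j$ for all $i,j$, then there is a $c\in F$ with $(c,b_i)\in\theta_i$ for all $i$.
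\item If $F$ is subdirectly irreducible, then $|F|\le d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{HM,Valeriote}]\label{thm:affine}
Let $\cC$ be an idempotent clone on a set with $d$ elements that contains a Mal'cev operation but no majority operation. Then there is a $\cC$-algebra $M$ with $2\le|M|\le d$ that carries an abelian group structure in which every operation from $\cC$ has the form $\sum_i r_i(x_i)$, with group endomorphisms $r_i$.
\end{theorem}

In this form the theorem is obtained as follows. The variety is congruence permutable but not congruence distributive, so it is not congruence meet-semidistributive. By \cite[Theorem~9.10]{HM} and \cite[Proposition~3.1]{Valeriote}, some nontrivial quotient of a subalgebra of $(D;\cC)$ is abelian. Finally, abelian algebras with a Mal'cev operation are affine.

\subsection{Free structures}\label{sec:free}

Let $\A$ be finite and let $\cC$ be a clone. The \emph{free structure} $\F_\cC(\A)$ of~\cite{BBKO} has domain $\cC^{(A)}$ and the signature of $\A$. A relation $R\subseteq A^k$ of $\A$, with coordinate projections $p_1,\dots,p_k\colon R\to A$, is interpreted as $\{(g_{p_1},\dots,g_{p_k})\mid g\in\cC^{(R)}\}$.

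\begin{theorem}[{\cite[Section~4]{BBKO}}]\label{thm:free}
We have $\cC\le\Pol(\A)$ if and only if $\F_\cC(\A)\to\A$.
\end{theorem}

Three further facts are immediate from the definition. The map $a\mapsto\pi_a$ is a homomorphism $\A\to\F_\cC(\A)$. Every operation of $\cC$ acts on $\F_\cC(\A)$, by composition, as a polymorphism. Finally, $\F_{\cC\times\cD}(\A)$ is isomorphic to $\F_\cC(\A)\times\F_\cD(\A)$.

\section{Exponential structures and distributivity}\label{sec:exp}

Let $\A$ and $\F$ be finite structures with the same signature. The \emph{exponential structure} $\A^\F$, which goes back to Lov\'asz~\cite{Lovasz}, has all maps $F\to A$ as its elements. A tuple $(\varphi_1,\dots,\varphi_k)$ lies in its relation $R$ if
\[(\varphi_1(b_1),\dots,\varphi_k(b_k))\in R^\A\quad\text{for all }(b_1,\dots,b_k)\in R^\F.\]
Evaluation is a homomorphism $\A^\F\times\F\to\A$. The map that sends $a$ to the constant map $c_a$ is a homomorphism $\A\to\A^\F$.

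\begin{definition}
For finite structures $\A$ and $\B$, of possibly different signatures, we define $(\A:\B)\coloneqq\A^\F$, where $\F=\F_{\Pol(\B)}(\A)$.
\end{definition}

\begin{example}
Let $\A=\Cy_6$ and $\B=\Cy_2$. Then $\F$ is a union of cycles, with edges from $f$ to its minor under the rotation of $\Z_6$. The operation $x_0+x_2+x_4 \bmod 2$ lies on a cycle of length~2. There is no odd cycle, since $\Cy_2$ has no commutative binary polymorphism. So $\F$ is homomorphically equivalent to $\Cy_2$. The digraph $\Cy_6^{\Cy_2}$ has the edges $(a,b)\to(b+1,a+1)$, and its cycles have lengths 3 and~6. Hence $(\Cy_6:\Cy_2)\equiv\Cy_3$. \eoe
\end{example}

\begin{theorem}\label{thm:residual}
For all finite structures $\A$, $\B$, and $\X$ we have
\[\X\wedge\B\le\A\qquad\text{if and only if}\qquad\X\le(\A:\B).\]
\end{theorem}
\begin{proof}
Let $\F\coloneqq\F_{\Pol(\B)}(\A)$ and $\E\coloneqq\A^\F$.

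$(\Rightarrow)$ By Section~\ref{sec:free} there is a homomorphism $r\colon\F_{\Pol(\X)}(\A)\times\F\to\A$. For an $n$-ary $f\in\Pol(\X)$ define an $n$-ary operation $\hat f$ on $\E$ by
\[\hat f(\varphi_1,\dots,\varphi_n)(b)\coloneqq r\bigl(f(\pi_{\varphi_1(b)},\dots,\pi_{\varphi_n(b)}),\,b\bigr).\]
The right-hand side is a homomorphism $\E^n\times\F\to\A$, because it is composed of evaluation, the map $a\mapsto\pi_a$, the action of $f$ on the free structure, and $r$. By the definition of $\E$, this says that $\hat f\in\Pol(\E)$. The formula shows that $f\mapsto\hat f$ preserves minors. Hence $\X\le\E$.

$(\Leftarrow)$ It suffices to show that $\E\wedge\B\le\A$. To $n$-ary operations $f\in\Pol(\E)$ and $g\in\Pol(\B)$ assign the operation
\[(a_1,\dots,a_n)\mapsto f(c_{a_1},\dots,c_{a_n})\bigl(g(\pi_{a_1},\dots,\pi_{a_n})\bigr).\]
It is the composition of a homomorphism $\A^n\to\E\times\F$ with evaluation, so it belongs to $\Pol(\A)$. This assignment preserves minors.
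\end{proof}

A meet-semilattice is \emph{distributive} if $b_1\wedge b_2\le a$ implies that $a=b_1'\wedge b_2'$ for some $b_1'\ge b_1$ and $b_2'\ge b_2$. For lattices this is equivalent to the usual notion.

\begin{corollary}\label{cor:distributive}
The semilattice $\Pfin$ is distributive. More precisely:
\begin{enumerate}
\item If $\B_1\wedge\dots\wedge\B_n\le\A$, then $\A\equiv\B_1'\wedge\dots\wedge\B_n'$ for some finite $\B_i'\ge\B_i$.
\item If a join $\bigvee_j\A_j$ exists in $\Pfin$, then $\B\wedge\bigvee_j\A_j$ is the join of the $\B\wedge\A_j$. In particular, every sublattice of $\Pfin$ is distributive.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement, replace $\B_1$ by $\B_1'\coloneqq(\A:\B_2\wedge\dots\wedge\B_n)$. By Theorem~\ref{thm:residual}, this structure lies above $\B_1$ and above $\A$, and the new meet is still below $\A$. Treat the other factors in the same way, one after another. In the end all factors are above $\A$ and their meet is below $\A$.

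For the second statement, a finite structure $\X$ is above all $\B\wedge\A_j$ if and only if $(\X:\B)$ is above all $\A_j$. This holds if and only if $\B\wedge\bigvee_j\A_j\le\X$.
\end{proof}

Since $(\A:\B)$ has the signature of $\A$, both results remain true if only finite signatures are allowed.

\section{Symmetric conditions}\label{sec:sym}

Let a finite group $H$ act on a nonempty finite set $I$. The \emph{symmetric condition} $\Sigma(H\act I)$ consists of the identities $f\approx f_h$ for $h\in H$. For cyclic $H$ these are the cyclic loop conditions of~\cite{BSV}. The group $H$ acts on the algebra $\cC^{(I)}$ by the automorphisms $f\mapsto f_h$, and $\cC\models\Sigma(H\act I)$ says that this action has a fixed point.

For a nontrivial finite group $K$, let $P(K)$ be the disjoint union of the coset spaces $K/M$, where $M$ runs through representatives of the conjugacy classes of maximal subgroups. We call an action of $K$ \emph{critical} if $K$ has no fixed point but every proper subgroup has one. The action on $P(K)$ is critical, and its kernel is $\Phi(K)$.

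\begin{lemma}\label{lem:PK}
Let a nontrivial finite group $K$ act on $X$ without a fixed point. Then there is a $K$-map $X\to P(K)$. If the action is critical, then there is also an injective $K$-map $P(K)\to X$, and so the kernel of the action is contained in $\Phi(K)$.
\end{lemma}
\begin{proof}
Each stabilizer lies in a maximal subgroup, so each orbit maps to $P(K)$. If the action is critical, then each maximal subgroup $M$ fixes a point, whose stabilizer must be $M$. Its orbit is isomorphic to $K/M$, and non-conjugate subgroups give different orbits.
\end{proof}

\begin{definition}
For $K\ne1$ let $\Sigma_K\coloneqq\Sigma(K\act P(K))$, and let $\Sigma_1$ be the condition $f(x)\approx f(y)$. Let $\Fr$ be the set of isomorphism types of finite groups with trivial Frattini subgroup, including the trivial group. We order $\Fr$ by letting $K\preceq L$ if $K$ is a quotient of $L$. For a clone $\cC$ we define
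\[U(\cC)\coloneqq\{K\in\Fr\mid\cC\not\models\Sigma_K\},\]
and we write $U(\A)$ for $U(\Pol(\A))$.
\end{definition}

Note that $\Sigma_K$ and $\Sigma_{K/\Phi(K)}$ are the same condition. All simple groups belong to $\Fr$. The group $\Z_n$ belongs to $\Fr$ if and only if $n$ is square-free, and for $n>1$ the conditions $\Sigma_{\Z_n}$ are the \emph{prime cyclic loop conditions} of~\cite{BSV}.

\begin{lemma}\label{lem:critical}
If a nontrivial finite group $K$ acts critically by automorphisms on a $\cC$-algebra $F$, then $\cC\not\models\Sigma_K$.
\end{lemma}
\begin{proof}
Let $u\colon P(K)\to F$ be a $K$-map. If $f\in\cC$ satisfied $\Sigma_K$, then for all $k\in K$ we would have $k\,f(u)=f(k\circ u)=f(u\circ k)=f(u)$. This is a fixed point, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decomposition}
A clone $\cC$ satisfies $\Sigma(H\act I)$ if and only if it satisfies $\Sigma_L$ for all subgroups $L\le H$ that have no fixed point in $I$.
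\end{lemma}
\begin{proof}
$(\Rightarrow)$ Let $f$ satisfy $\Sigma(H\act I)$, and let $u\colon I\to P(L)$ be an $L$-map. Then $f_u$ satisfies $\Sigma_L$.

$(\Leftarrow)$ Suppose that $H$ has no fixed point in $\cC^{(I)}$, and let $L\le H$ be minimal with this property. Then $L$ fixes no projection, so it fixes no point of $I$. Its action on $\cC^{(I)}$ is critical, so $\cC\not\models\Sigma_L$ by Lemma~\ref{lem:critical}.
\end{proof}

\begin{corollary}\label{cor:downset}
The set $U(\cC)$ is a downset of $\Fr$. If $U(\cC)\subseteq U(\cB)$, then every symmetric condition satisfied by $\cB$ is satisfied by $\cC$.
\end{corollary}
\begin{proof}
Let $K\preceq L$. If $K\neq1$, then $L$ acts on $P(K)$ through $K$ without a fixed point, so $\Sigma_K\Rightarrow\Sigma_L$ by Lemma~\ref{lem:decomposition}. For $K=1$ this implication holds because constant operations satisfy all conditions. The second claim is immediate from Lemma~\ref{lem:decomposition}.
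\end{proof}

\section{Permutation structures and symmetric conditions}\label{sec:perm}

For a group $G$ acting on a nonempty set $X$, let $\SSS(G\act X)$ be the structure on $X$ whose relations are the graphs of the elements of $G$. Its polymorphisms are the $G$-maps $X^n\to X$. A \emph{permutation structure} is a structure all of whose relations are graphs of permutations. It has the same polymorphisms as $\SSS(G\act X)$, where $G$ is the group generated by these permutations. Finite unions of cycles are the finite permutation structures with one relation.

For $K\neq1$ we write $\PP(K)\coloneqq\SSS(K\act P(K))$. We let $\PP(1)$ be the single directed edge $(\{0,1\};\{(0,1)\})$.

\subsection{The conditions satisfied by a permutation structure}

\begin{lemma}\label{lem:U}
Let a finite group $G$ act on a finite set $X$. Then $U(\SSS(G\act X))$ is the downset generated by the groups $L/\Phi(L)$, where $L$ is a minimal subgroup of $G$ without a fixed point in $X$. Moreover, $U(\PP(K))=\{L\in\Fr\mid L\preceq K\}$ for all $K\in\Fr$.
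\end{lemma}
\begin{proof}
Let $\X\coloneqq\SSS(G\act X)$. If $G$ has a fixed point, then $\X$ has a constant polymorphism and both sets are empty. So assume that it has none.

$(\supseteq)$ Each such $L$ acts critically by automorphisms on the algebra $(X;\Pol(\X))$. Apply Lemma~\ref{lem:critical} and Corollary~\ref{cor:downset}.

$(\subseteq)$ Let $1\ne K\in U(\X)$. Let $G\times K$ act on $X^{P(K)}$ by $(g,k)t\coloneqq g\circ t\circ k^{-1}$, and on $X$ through $G$. A polymorphism satisfying $\Sigma_K$ is the same as a $(G\times K)$-map $X^{P(K)}\to X$. Such a map can be defined orbit by orbit if every stabilizer fixes a point of $X$. Hence the stabilizer of some $t$ fixes no point of $X$. Let $N$ be a minimal subgroup of this stabilizer that fixes no point of $X$.

The group $N$ acts critically on $X$. So its image $L$ in $G$ is a minimal subgroup without a fixed point. By Lemma~\ref{lem:PK}, the kernel of $N\to L$ lies in $\Phi(N)$, and thus $N/\Phi(N)\cong L/\Phi(L)$. Since $t\colon P(K)\to X$ is an $N$-map, $N$ has no fixed point in $P(K)$. Therefore the projection $N\to K$ is onto. It maps $\Phi(N)$ into $\Phi(K)=1$, so $K\preceq L/\Phi(L)$.

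The last claim follows for $K\ne1$. The edge has no constant polymorphism, and the maximum operations satisfy all symmetric conditions. So $U(\PP(1))=\{1\}$.
\end{proof}

\begin{example}
For $\Cy_{6,20}$ we have $G=\Z_{60}$. The minimal subgroups without a fixed point have orders $4$, $6$, and $15$, so $U(\Cy_{6,20})$ is generated by $\Z_6$ and $\Z_{15}$. The structure $\PP(\Sym(3))$ has five elements, and the conditions $\Sigma_K$ that it violates are those for $K\in\{1,\Z_2,\Sym(3)\}$. It satisfies the same cyclic loop conditions as $\Cy_2$, but it is not equivalent to $\Cy_2$. \eoe
\end{example}

\begin{lemma}\label{lem:realize}
Every downset $V$ of $\Fr$ equals $U(\X)$ for some permutation structure $\X$. If $V$ is finite and $V\neq\{1\}$, then $\X$ can be chosen finite.
\end{lemma}
\begin{proof}
For $V=\emptyset$ take $\Cy_1$. For $V=\{1\}$ take $\SSS(\Z\act\Z)$, which is preserved by the maximum operations but by no constant. Otherwise let $\prod K$ act on $\prod P(K)$, where both products run over $V\setminus\{1\}$. Each factor $K$ acts critically on this set, so $V\subseteq U(\X)$ by Lemma~\ref{lem:critical} and Corollary~\ref{cor:downset}. If $L\in\Fr\setminus V$, then each of the structures $\PP(K)$ has a polymorphism satisfying $\Sigma_L$, by Lemma~\ref{lem:U}. Applying these componentwise shows that $\X\models\Sigma_L$.
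\end{proof}

\subsection{On the pp-constructability of permutation structures}

The following conditions will single out the permutation structures.

\begin{definition}
The \emph{anchored condition} $\Lambda(H\act I)$ concerns an operation $s(z,(x_i)_{i\in I})$. It requires that $s$ is invariant under permuting the $x_i$ by elements of $H$, and that
\[s(z,x,\dots,x)\approx s(x,x,\dots,x).\]
We write $\Lambda_n\coloneqq\Lambda(\Sym(n)\act[n])$, and $\Lambda_S\coloneqq\Lambda(S\act P(S))$ for a simple group $S$. A Pixley clone is \emph{anchored} if for every $n$ it contains an idempotent operation $s_n$ satisfying $\Lambda_n$.
\end{definition}

Clearly $\Lambda_{|I|}\Rightarrow\Lambda(H\act I)$. Also $\Sigma(H\act I)\Rightarrow\Lambda(H\act I)$, since $z$ may be ignored.

\begin{lemma}\label{lem:anchored}
If every relation of $\X$ is the graph of an injective partial map, then $\Pol(\X)$ is an anchored Pixley clone. This applies to permutation structures and to $\PP(1)$.
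\end{lemma}
\begin{proof}
If $x=y$, put $\mal(x,y,z)\coloneqq z$ and $\maj(x,y,z)\coloneqq x$. Otherwise put $\mal(x,y,z)\coloneqq x$ and $\maj(x,y,z)\coloneqq z$. Let $s_n(z,x_1,\dots,x_n)$ be $x_1$ if all $x_i$ are equal, and $z$ otherwise. These operations satisfy the required identities. Each of them returns the argument at a position that depends only on which arguments are equal. Hence they commute with injective partial maps.
\end{proof}

In the next theorem the domains are arbitrary. The Mal'cev and majority operations provide an operation with prescribed minors of smaller arity, by an interpolation argument in the style of Baker and Pixley~\cite{BP}. The operations $s_n$ then add the required symmetry without changing these minors.

\begin{theorem}\label{thm:lifting}
Let $\cC$ be an anchored Pixley clone and let $\cB$ be any clone. Then
\[\cB\le\cC\qquad\text{if and only if}\qquad U(\cC)\subseteq U(\cB).\]
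\end{theorem}
\begin{proof}
$(\Rightarrow)$ Minor-preserving maps preserve the conditions $\Sigma_K$.

$(\Leftarrow)$ If $\cC$ contains a constant operation, map every operation to the constant of the same arity. Otherwise $1\in U(\cC)\subseteq U(\cB)$, so every operation of $\cB$ has an essential coordinate.

We define $\xi$ on $\cB^{(n)}$ by induction on $n$, in such a way that
\begin{equation}\label{eq:minor}
\xi(f_\sigma)=\xi(f)_\sigma\quad\text{for all }k,\ell\le n,\ f\in\cB^{(k)},\text{ and }\sigma\colon[k]\to[\ell].
\end{equation}
All unary operations are sent to the identity. Now let $n\ge2$, and suppose that $\xi$ is defined for smaller arities. We say that $g\in\cC^{(n)}$ \emph{fits} $f\in\cB^{(n)}$ if $g_\sigma=\xi(f_\sigma)$ for all $\sigma\colon[n]\to[k]$ with $k<n$. If $g$ fits $f$, then $g_\pi$ fits $f_\pi$ for all $\pi\in\Sym(n)$.

\smallskip
\emph{Step 1: degenerate operations.} Call $f\in\cB^{(n)}$ \emph{degenerate} if $f=h_\tau$ for some $h\in\cB^{(k)}$ and $\tau\colon[k]\to[n]$ with $k<n$. In this case put $\xi(f)\coloneqq\xi(h)_\tau$.

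We check that this does not depend on $h$ and $\tau$. Let $\iota\colon[e]\to[n]$ be an injection onto the set of essential coordinates of $f$, and let $\rho$ be a left inverse of $\iota$. Then $f=f_{\iota\rho}$. Let $j\colon[k']\to[n]$ be an injection with the same image as $\tau$. This image contains the essential coordinates, so $1\le e\le k'<n$, and we can write $\tau=j\tau_0$ and $\iota=j\iota_0$. The operations $h_{\tau_0}$ and $(f_\rho)_{\iota_0}$ both have the minor $f$ under $j$. As $j$ has a left inverse, they are equal. By induction,
\[\xi(h)_\tau=\xi(h_{\tau_0})_j=\xi((f_\rho)_{\iota_0})_j=\xi(f_\rho)_\iota,\]
and the right-hand side does not involve $h$ or $\tau$.

For $\sigma\colon[n]\to[\ell]$ with $\ell<n$ we have $\xi(f)_\sigma=\xi(h)_{\sigma\tau}=\xi(f_\sigma)$. So $\xi(f)$ fits $f$. By definition, we also have $\xi(f_\pi)=\xi(f)_\pi$ for $\pi\in\Sym(n)$.

\smallskip
\emph{Step 2: every $f\in\cB^{(n)}$ has a fitting operation.} Let $T$ be a nonempty set of two-element subsets of $[n]$. We show by induction on $|T|$ that there is a $g\in\cC^{(n)}$ with $g_\sigma=\xi(f_\sigma)$ for all $\sigma\colon[n]\to[k]$, $k<n$, that are constant on some member of $T$. If $T$ contains all two-element subsets, then such a $g$ fits $f$. Note that for non-injective $\rho\colon[n]\to[n]$ the operation $f_\rho$ is degenerate, so $\xi(f_\rho)_\sigma=\xi(f_{\sigma\rho})$ by Step~1.

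If $T=\{\{i,j\}\}$, let $\rho$ send $i$ to $j$ and fix all other points. Then $\sigma(i)=\sigma(j)$ implies $\sigma\rho=\sigma$, so we can take $g\coloneqq\xi(f_\rho)$.

If $T=\{\{i,j\},\{i',j'\}\}$ has two members, choose the names such that $i\notin\{i',j'\}$ and $i'\notin\{i,j\}$. Define $\rho$ as before and $\rho'$ analogously. These two maps commute. Put
\[g\coloneqq\mal\bigl(\xi(f_\rho),\,\xi(f_{\rho\rho'}),\,\xi(f_{\rho'})\bigr).\]
If $\sigma\rho=\sigma$, then $g_\sigma=\mal(\xi(f_\sigma),\xi(f_{\sigma\rho'}),\xi(f_{\sigma\rho'}))=\xi(f_\sigma)$. If $\sigma\rho'=\sigma$, then $g_\sigma=\mal(\xi(f_{\sigma\rho}),\xi(f_{\sigma\rho}),\xi(f_\sigma))=\xi(f_\sigma)$.

If $|T|\ge3$, pick three distinct members of $T$. Let $g^1,g^2,g^3$ be solutions for the three sets obtained by omitting one of them. For each relevant $\sigma$, at least two of the $g^i_\sigma$ equal $\xi(f_\sigma)$. So $g\coloneqq\maj(g^1,g^2,g^3)$ is a solution for $T$.

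\smallskip
\emph{Step 3: the remaining operations.} Choose one operation $f$ from each $\Sym(n)$-orbit of non-degenerate operations, and let $H$ be its stabilizer. Then $\cB\models\Sigma(H\act[n])$. By Corollary~\ref{cor:downset}, there is an $H$-invariant $a\in\cC^{(n)}$. Let $g$ fit $f$. Then $g_h$ fits $f_h=f$ for all $h\in H$. Define
\[g^*\coloneqq s_{|H|}\bigl(a,(g_h)_{h\in H}\bigr).\]
Taking the minor under an element of $H$ fixes $a$ and permutes the $g_h$, so $g^*$ is $H$-invariant. For $\sigma\colon[n]\to[k]$ with $k<n$ we have
\[g^*_\sigma=s_{|H|}\bigl(a_\sigma,\xi(f_\sigma),\dots,\xi(f_\sigma)\bigr)=\xi(f_\sigma).\]
Hence $\xi(f_\pi)\coloneqq g^*_\pi$, for $\pi\in\Sym(n)$, is well defined and fits $f_\pi$.

\smallskip
It remains to verify~\eqref{eq:minor}. For $k,\ell<n$ it holds by induction, and for $k<\ell=n$ by Step~1. For $\ell<k=n$ it holds because $\xi(f)$ fits $f$. For $k=\ell=n$, either $\sigma$ is a permutation, and we use Step~1 or~3, or $\sigma$ factors through $[n-1]$, and we combine the two previous cases.
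\end{proof}

\begin{corollary}\label{cor:alltypes}
The map $U$ is an order-reversing isomorphism from the poset of types of permutation structures of arbitrary cardinality to the lattice of downsets of $\Fr$. Every anchored Pixley clone has one of these types, and so has every idempotent clone that lies above the clone of a permutation structure.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:lifting} with Corollary~\ref{cor:downset} and Lemmata~\ref{lem:realize} and~\ref{lem:anchored}. For the last claim, note that an idempotent clone is an anchored Pixley clone as soon as it satisfies the corresponding height~1 conditions.
\end{proof}

\section{Finite structures and anchored conditions}\label{sec:anchored}

We now determine the finite structures that are equivalent to permutation structures. Two points require work. The arities in the anchored conditions have to be bounded, and $U(\A)$ has to be shown to be finite.

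\subsection{Obstructions}

\begin{definition}
Let $\OO$ be the structure on $\{0,1\}$ with the relations $\{0\}$, $\{1\}$, and $\{(0,1),(1,1),(1,0)\}$. For a simple group $S$, let $\W_S$ be the structure on $P(S)\cup\{*\}$ with the following relations:
\begin{itemize}
\item the graphs of the elements of $S$, which act on $P(S)$ as usual and fix $*$;
\item the unary relations $P(S)$ and $\{*\}$;
\item the equivalence relation $\eta$ with the classes $P(S)$ and $\{*\}$.
\end{itemize}
\end{definition}

The second item of the next lemma is known, see~\cite{Oprsal,VZ}. We include its short proof.

\begin{lemma}\label{lem:blockers}
Let $\A$ be a finite structure, $K\in\Fr$, and $S$ a simple group.
\begin{enumerate}
\item $\A\le\PP(K)$ if and only if $\A\not\models\Sigma_K$.
\item $\A\le\OO$ if and only if $\A$ does not satisfy the quasi Mal'cev condition.
\item $\A\le\W_S$ if and only if $\A\not\models\Lambda_S$.
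\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows from Theorem~\ref{thm:lifting}, Lemma~\ref{lem:U}, and Corollary~\ref{cor:downset}. For the other two, let $\cC$ be an idempotent clone equivalent to $\Pol(\A)$. If $\cC$ violates some condition, then its domain has at least two elements, so its projections are distinct.

(2) A quasi Mal'cev polymorphism of $\OO$ would send the pairs $(0,1),(1,1),(1,0)$ to $(0,0)$. So there is none. Conversely, suppose that $\cC$ has no Mal'cev operation. The unary relations of $\F_\cC(\OO)$ are $\{\pi_0\}$ and $\{\pi_1\}$. Its binary relation consists of the pairs $(f(\pi_0,\pi_1,\pi_1),f(\pi_1,\pi_1,\pi_0))$, so it does not contain $(\pi_0,\pi_0)$. Sending $\pi_0$ to $0$ and everything else to $1$ is therefore a homomorphism to $\OO$. Apply Theorem~\ref{thm:free}.

(3) Suppose that $s\in\Pol(\W_S)$ satisfies $\Lambda_S$, and let $b\coloneqq s(*,\id_{P(S)})$. For $y\in P(S)$, the element $b$ is $\eta$-related to $s(*,y,\dots,y)=s(y,\dots,y)\in P(S)$. So $b\in P(S)$. But $gb=s(*,g\circ\id_{P(S)})=b$ for all $g\in S$, a contradiction.

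Conversely, suppose that $\cC\not\models\Lambda_S$. Let $\kappa$ be the map that sends $P(S)$ to $x$ and $*$ to $z$. Let $B$ be the set of all $f\in\F_\cC(\W_S)$ with $f_\kappa=\pi_x$. This set is $S$-invariant, and a fixed point in it would satisfy $\Lambda_S$. By Lemma~\ref{lem:PK} there is an $S$-map $B\to P(S)$. Extend it by sending all other elements to $*$.

We check that this is a homomorphism $\F_\cC(\W_S)\to\W_S$. The graph of $g\in S$ is interpreted in the free structure by the pairs $(f,f_g)$, and our map is an $S$-map. By idempotence, $P(S)$ is interpreted by a subset of $B$, and $\{*\}$ by $\{\pi_*\}$, which is disjoint from $B$. Finally, $\kappa p_1=\kappa p_2$ for the two projections of $\eta$. So two $\eta$-related elements of the free structure are either both in $B$ or both outside $B$.
\end{proof}

\subsection{Fixed points in congruence classes}

In this subsection all groups are finite and act by automorphisms.

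\begin{lemma}\label{lem:fixed}
Let $\cC$ be an idempotent clone that satisfies $\Lambda_S$ for all simple groups $S$ with $|P(S)|\le d$. Let $K$ act on a $\cC$-algebra $F$ with a fixed point $a$. Let $\alpha$ be a $K$-invariant congruence, and let $B$ be a $K$-invariant $\alpha$-class with $|B|\le d$. Then $K$ has a fixed point in $B$.
\end{lemma}
\begin{proof}
We use induction on $|K|$. The case $K=1$ is trivial.

Suppose that $K$ has a normal subgroup $N$ with $1\ne N\ne K$. The fixed points of $N$ form a subalgebra $F^N$, which contains $a$. By induction $B\cap F^N$ is nonempty, so it is a class of the restriction of $\alpha$ to $F^N$. Now apply the induction hypothesis to the action of $K/N$ on $F^N$.

Suppose that $K$ is simple and has no fixed point in $B$. By induction the action on $B$ is critical. Lemma~\ref{lem:PK} gives an injective $K$-map $u\colon P(K)\to B$. So $|P(K)|\le d$, and some $s\in\cC$ satisfies $\Lambda_K$. The element $s(a,u)$ is fixed by $K$. It is $\alpha$-related to $s(a,b,\dots,b)=b$ for $b\in B$, so it lies in $B$. This is a contradiction.
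\end{proof}

The next lemma shows that the absence of a fixed point is visible in a small quotient.

\begin{lemma}\label{lem:local}
Let $\cC$ be a Pixley clone on a set with $d$ elements, and let $K$ act on a finite $\cC$-algebra $F$. Suppose that some $K$-invariant congruence has a $K$-invariant class without a fixed point. Then there are a subgroup $L\le K$ and an $L$-invariant congruence $\theta$ with $|F/\theta|\le d$ such that some $L$-invariant congruence of $F/\theta$ has an $L$-invariant class without a fixed point of $L$.
\end{lemma}
\begin{proof}
Let $\alpha$ be minimal among the invariant congruences that have an invariant class $B$ without a fixed point. Then $\alpha$ is not the equality relation $0$. Let $\beta$ be maximal among the invariant congruences strictly below $\alpha$. By the minimality of $\alpha$, no $\beta$-class inside $B$ is invariant. We may therefore replace $F$, $\alpha$, $B$ by $F/\beta$, $\alpha/\beta$, $B/\beta$, and assume that $\alpha$ is a minimal nonzero invariant congruence.

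We use Theorem~\ref{thm:pixley} throughout. Let $\alpha_1\le\alpha$ be an atom of the congruence lattice, and let $\alpha_1,\dots,\alpha_r$ be its distinct images under $K$. Their join is invariant, so it equals $\alpha$. By distributivity, they are the only atoms below $\alpha$. Again by distributivity, there is a largest congruence $\theta_i$ that does not contain $\alpha_i$. Then $F/\theta_i$ is subdirectly irreducible, so $|F/\theta_i|\le d$. The group $K$ permutes the $\theta_i$ in the same way as the $\alpha_i$.

We claim that the natural map
\begin{equation}\label{eq:product}
B\to B/\theta_1\times\dots\times B/\theta_r
\end{equation}
is bijective, where $B/\theta_i$ denotes the image of $B$ in $F/\theta_i$. It is injective because $\alpha\wedge\theta_1\wedge\dots\wedge\theta_r$ contains no atom. For $i\ne j$ we have $\alpha_j\le\theta_i$, and hence $\alpha\le\theta_i\vee\theta_j$. Given $b_1,\dots,b_r\in B$, Theorem~\ref{thm:pixley}(2) thus yields a $c$ with $(c,b_1)\in\alpha$ and $(c,b_i)\in\theta_i$ for all $i$. This proves surjectivity.

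Let $L$ be the stabilizer of $\alpha_1$, and put $\theta\coloneqq\theta_1$. Since $\alpha$ and $\theta$ permute, $B/\theta$ is a class of $(\alpha\vee\theta)/\theta$. Both the class and the congruence are $L$-invariant. Suppose that $L$ fixes $b/\theta$ for some $b\in B$. If $k\alpha_1=\alpha_i$, then the class $kb/\theta_i$ depends only on $i$ and not on $k$. By~\eqref{eq:product} there is a unique $c\in B$ with $(c,kb)\in k\theta$ for all $k\in K$. Every image of $c$ under $K$ has the same property. So $c$ is a fixed point in $B$, a contradiction.
\end{proof}

\subsection{Characterizing permutation structures}

\begin{theorem}\label{thm:finite}
For a finite structure $\A$ the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\A$ is equivalent to a finite permutation structure or to $\PP(1)$.
\item $\A$ is pp-constructed by a finite permutation structure.
\item $\A$ satisfies the quasi Mal'cev condition and $\Lambda_n$ for all $n$.
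\item $\A$ satisfies the quasi Mal'cev condition and $\Lambda_n$ for all $n\le|A|$.
\item $\A$ pp-constructs neither $\OO$ nor $\W_S$ for any simple group $S$.
\item $\A$ pp-constructs neither $\OO$ nor $\W_S$ for any simple group $S$ with $|P(S)|\le|A|$.
\end{enumerate}
In this case every nontrivial $K\in U(\A)$ satisfies $|P(K)|\le|A|$, the set $U(\A)$ is finite, and $\A\equiv\bigwedge_{K\in U(\A)}\PP(K)$.
\end{theorem}
\begin{proof}
We have (1)$\,\Rightarrow\,$(2) because $\Cy_2\le\PP(1)$, and (2)$\,\Rightarrow\,$(3) by Lemma~\ref{lem:anchored}. The implications (3)$\,\Rightarrow\,$(4) and (5)$\,\Rightarrow\,$(6) are trivial. The implications (3)$\,\Rightarrow\,$(5) and (4)$\,\Rightarrow\,$(6) follow from Lemma~\ref{lem:blockers}.

Assume (6). Let $\cC$ be an idempotent clone equivalent to $\Pol(\A)$, on a set with $d\le|A|$ elements. By Lemma~\ref{lem:blockers}, it contains a Mal'cev operation and satisfies the hypothesis of Lemma~\ref{lem:fixed}. We prove three claims.

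\smallskip
\emph{The clone $\cC$ contains a majority operation.} Otherwise, take $M$ from Theorem~\ref{thm:affine}, and let $x\in M$ have prime order $p$. Then $|P(\Z_p)|=p\le d$, so some $s\in\cC$ satisfies $\Lambda_{\Z_p}$. On $M$ write $s=r_0(z)+r_1(x_1)+\dots+r_p(x_p)$. Cyclic invariance gives $r_1=\dots=r_p$. Hence $x=s(0,x,\dots,x)=r_1(px)=0$, a contradiction.

\smallskip
\emph{The clone $\cC$ satisfies every $\Lambda_n$.} Let $\Sym(n)$ act on $F\coloneqq\cC^{([n]\cup\{z\})}$. It fixes $\pi_z$. Let $\alpha$ be the kernel of the homomorphism that identifies the variables in $[n]$, and let $B$ be the $\alpha$-class of $\pi_1$. Both are invariant, and a fixed point in $B$ satisfies $\Lambda_n$. If there is none, take $L$ and $\theta$ from Lemma~\ref{lem:local}. Then $L$ fixes $\pi_z/\theta$, and the class given by that lemma contradicts Lemma~\ref{lem:fixed}.

\smallskip
\emph{If $1\ne K\in U(\cC)$, then $|P(K)|\le d$.} The group $K$ has no fixed point in $F\coloneqq\cC^{(P(K))}$, while each proper subgroup fixes a projection. Apply Lemma~\ref{lem:local}, starting from the full congruence, to obtain $L$ and $\theta$. By Lemma~\ref{lem:fixed}, $L$ has no fixed point in $F/\theta$ at all. Hence it has none in $F$, and so $L=K$. Thus $K$ acts critically on $F/\theta$. By Lemma~\ref{lem:PK}, $|P(K)|\le|F/\theta|\le d$.

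\smallskip
The first two claims say that $\cC$ is an anchored Pixley clone. A nontrivial $K\in\Fr$ acts faithfully on $P(K)$, so $U(\cC)$ is finite by the third claim. By Lemma~\ref{lem:realize} there is a structure $\X$ with $U(\X)=U(\cC)$ that is a finite permutation structure or $\PP(1)$. Applying Theorem~\ref{thm:lifting} in both directions gives $\A\equiv\X$, which proves (1). The same argument applies to $\bigwedge_{K\in U(\A)}\PP(K)$, because a product of anchored Pixley clones is an anchored Pixley clone.
\end{proof}

The bound $|P(K)|\le|A|$ is attained by $\A=\PP(K)$. In particular, $\PP(K)$ is a smallest structure of its type. For a finite structure with finite signature, item (4) is decidable, and if it holds, then $U(\A)$ can be computed.

If $\A$ has symmetric polymorphisms of all arities, then it satisfies all $\Lambda_n$ and $U(\A)\subseteq\{1\}$. This special case of the theorem is the criterion of Meyer and Starke~\cite{MS} for being pp-constructed by the edge.

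\section{The lattices of permutation structures and symmetric conditions}\label{sec:lattice}

We first collect the consequences of Theorems~\ref{thm:lifting} and~\ref{thm:finite} and Lemmata~\ref{lem:U} and~\ref{lem:realize}.

\begin{corollary}\label{cor:finitetypes}
The types of the finite permutation structures and of $\PP(1)$ form an upward closed subset of $\Pfin$. The map $U$ is an order-reversing isomorphism from this subset to the distributive lattice of finite downsets of $\Fr$. If $\A$ has one of these types and $\B$ is any finite structure, then $\B\le\A$ if and only if $U(\A)\subseteq U(\B)$.
\end{corollary}

Distributivity of $\Pfin$ allows us to add the obstructions to this lattice. Let $\cQ$ consist of $\OO$, the structures $\W_S$ for $S$ simple, and the structures $\PP(K)$ for $K\in\Fr$. For a finite structure $\A$ define
\[\cQ(\A)\coloneqq\{\Q\in\cQ\mid\A\le\Q\}.\]
By Lemma~\ref{lem:blockers}, membership of $\Q$ in $\cQ(\A)$ means that $\A$ violates a certain height~1 condition. Hence $\cQ(\A\wedge\B)=\cQ(\A)\cup\cQ(\B)$. The next lemma determines the order on $\cQ$; see Figure~\ref{fig:Q}. It also shows that no obstruction can be omitted from Theorem~\ref{thm:finite}(5).

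\begin{lemma}\label{lem:Q}
We have $\cQ(\PP(K))=\{\PP(L)\mid L\preceq K\}$, $\cQ(\OO)=\{\OO,\PP(1)\}$, and $\cQ(\W_S)=\{\W_S,\PP(S),\PP(1)\}$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:blockers}. The first equation follows from Lemmata~\ref{lem:U} and~\ref{lem:anchored}. The structure $\OO$ has no constant polymorphism. It is preserved by the maximum operations, so it satisfies all symmetric and all anchored conditions. This gives the second equation.

The structure $\W_S$ violates $\Lambda_S$, hence also $\Sigma_S$ and $\Sigma_1$. Every polymorphism of $\PP(S)$ extends to one of $\W_S$ by returning $*$ whenever some argument is $*$. So $\W_S$ satisfies $\Sigma_K$ for all $K\in\Fr\setminus\{1,S\}$, and in particular $\Lambda_{S'}$ for all simple $S'\not\cong S$. To obtain a Mal'cev polymorphism, use the operation $\mal$ of Lemma~\ref{lem:anchored} on $P(S)^3$. On a triple with exactly one entry in $P(S)$ return that entry, and on the remaining triples return $*$. The value lies in $P(S)$ exactly if an odd number of the entries do, so $\eta$ and the unary relations are preserved. The operation also commutes with $S$.
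\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.55,yscale=1.15,every node/.style={font=\small}]
\node (e) at (3,2) {$\PP(1)$};
\node (o) at (-0.6,1) {$\OO$};
\node (z2) at (1.5,1) {$\PP(\Z_2)$};
\node (z3) at (4.3,1) {$\PP(\Z_3)$};
\node (a5) at (6.4,1) {$\PP(A_5)$};
\node (w2) at (-0.2,0) {$\W_{\Z_2}$};
\node (v) at (0.8,0) {$\PP(\Z_2^2)$};
\node (s3) at (2,0) {$\PP(\Sym(3))$};
\node (z6) at (3.2,0) {$\PP(\Z_6)$};
\node (a4) at (4.2,0) {$\PP(A_4)$};
\node (w3) at (5.1,0) {$\W_{\Z_3}$};
\node (w5) at (6,0) {$\W_{A_5}$};
\node (aa) at (7,0) {$\PP(A_5^2)$};
\draw (e)--(o) (e)--(z2) (e)--(z3) (e)--(a5)
 (z2)--(w2) (z2)--(v) (z2)--(s3) (z2)--(z6)
 (z3)--(z6) (z3)--(a4) (z3)--(w3) (a5)--(w5) (a5)--(aa);
\end{tikzpicture}
\caption{A part of the poset $\cQ$.}\label{fig:Q}
\end{figure}

Let $\Lat$ be the filter of $\Pfin$ generated by $\cQ$. It consists of the types of \emph{all} finite structures that are pp-constructed by a finite meet of members of $\cQ$.

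\begin{theorem}\label{thm:filter}
The map $\A\mapsto\cQ(\A)$ is an order-reversing isomorphism from $\Lat$ to the distributive lattice of finite upsets of $\cQ$, with inverse $V\mapsto\bigwedge V$. For $\A\in\Lat$ and every finite structure $\B$:
\begin{enumerate}
\item $\B\le\A$ if and only if $\cQ(\A)\subseteq\cQ(\B)$;
\item $\A$ and $\B$ have a join in $\Pfin$, namely $\bigwedge(\cQ(\A)\cap\cQ(\B))$.
\end{enumerate}
\end{theorem}
\begin{proof}
We show that every $\A\in\Lat$ is a finite meet of members of $\cQ$, the empty meet being $\Cy_1$. By Corollary~\ref{cor:distributive}(1), it suffices to do this when $\Q\le\A$ for a single $\Q\in\cQ$. If $\A$ satisfies Theorem~\ref{thm:finite}(5), then that theorem gives the claim. Otherwise $\Q\le\A\le\Q'$, where $\Q'$ is $\OO$ or some $\W_S$. By Lemma~\ref{lem:Q} we have $\Q=\Q'$, so $\A\equiv\Q$.

It follows that $\cQ(\A)$ is a finite union of sets from Lemma~\ref{lem:Q}. So it is a finite upset, and $\A\equiv\bigwedge\cQ(\A)$. This proves item~1. Since $\cQ(\bigwedge V)=V$ for every finite upset $V$, we obtain the isomorphism. Finally, a common upper bound $\X$ of $\A$ and $\B$ lies in $\Lat$ and satisfies $\cQ(\X)\subseteq\cQ(\A)\cap\cQ(\B)$. This proves item~2.
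\end{proof}

The theorem accounts for all neighbours of a permutation structure in $\Pfin$.

\begin{corollary}
Let $\A$ be a finite permutation structure or $\PP(1)$. The lower covers of $\A$ in $\Pfin$ are the meets $\A\wedge\Q$, where $\Q$ is maximal in $\cQ\setminus\cQ(\A)$. Every finite structure strictly below $\A$ is below one of them.
\end{corollary}
\begin{proof}
For such a $\Q$ we have $\cQ(\A\wedge\Q)=\cQ(\A)\cup\{\Q\}$. So $\A\wedge\Q$ is a lower cover in $\Lat$, and hence in $\Pfin$. Let $\B<\A$. If $\cQ(\B)=\cQ(\A)$, then $\B$ satisfies Theorem~\ref{thm:finite}(5) and $U(\B)=U(\A)$, so $\B\equiv\A$. Thus $\cQ(\B)\setminus\cQ(\A)$ is nonempty. Each member of $\cQ$ has only finitely many members above it, so this set contains a maximal element $\Q$ of $\cQ\setminus\cQ(\A)$. Then $\B\le\A\wedge\Q$.
\end{proof}

For $\A=\PP(1)$ this is the main result of~\cite{MS}. We now return to smooth digraphs.

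\begin{corollary}\label{cor:smooth}
For a finite structure $\A$ the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\A$ is equivalent to a finite smooth digraph.
\item $\A\equiv\K_3$, or $\A$ is pp-constructed by a finite union of cycles and $\A\not\equiv\PP(1)$.
\item $\A\equiv\K_3$, or $\A$ satisfies Theorem~\ref{thm:finite}(4), all groups in $U(\A)$ are cyclic, and $U(\A)\ne\{1\}$.
\item For every finite structure $\B$, we have $\B\le\A$ if and only if $\A$ satisfies all prime cyclic loop conditions that $\B$ satisfies.
\end{enumerate}
In particular, (1) is decidable for finite structures with finite signature.
\end{corollary}
\begin{proof}
We use two cited facts. By~\cite{BK}, a finite structure $\B\not\equiv\K_3$ satisfies $\Sigma_{\Z_p}$ for all primes $p>|B|$. On the other hand, $\K_3$ satisfies no prime cyclic loop condition. Thus all four items hold for $\K_3$, and we may assume that $\A\not\equiv\K_3$. The second fact is \cite[Lemma~6.13]{BSV}: for every finite downset $V$ of cyclic groups in $\Fr$, some finite union of cycles violates exactly the prime cyclic loop conditions $\Sigma_K$ with $K\in V\setminus\{1\}$.

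By Lemma~\ref{lem:U}, for a finite union of cycles $\Cy$ the set $U(\Cy)$ consists of cyclic groups and differs from $\{1\}$. By the second fact, every finite downset with these two properties arises in this way. The equivalence of (1), (2), and (3) now follows from the dichotomy of~\cite{BKN}, Theorem~\ref{thm:finite}, and Corollary~\ref{cor:finitetypes}. The implication (1)$\,\Rightarrow\,$(4), which is due to~\cite{BSV}, follows from Corollary~\ref{cor:finitetypes} as well.

Assume (4). By the first fact, the orders of the cyclic groups in $U(\A)$ have no prime divisor larger than $|A|$. So there are only finitely many such groups. By the second fact, some finite union of cycles $\Cy$ satisfies the same prime cyclic loop conditions as $\A$. Then $\Cy\le\A$ by (4). If $\A\equiv\PP(1)$, we could choose $\Cy=\Cy_1$, but $\Cy_1\not\le\PP(1)$. This proves (2).

Decidability follows from (3), since $\A\le\K_3$ can be tested by Theorem~\ref{thm:free}.
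\end{proof}

Finally, the lattice of cyclic loop conditions from~\cite{BSV} extends to all symmetric conditions.

\begin{corollary}
Symmetric conditions, ordered by strength for clones, form a distributive lattice. It is isomorphic to the lattice of finitely generated upsets of $\Fr\setminus\{1\}$.
\end{corollary}
\begin{proof}
For $\Sigma=\Sigma(H\act I)$, let $V(\Sigma)$ be the upset generated by the groups $L/\Phi(L)$, where $L\le H$ has no fixed point in $I$. By Lemma~\ref{lem:decomposition} and Corollary~\ref{cor:downset}, a clone $\cC$ satisfies $\Sigma$ if and only if $U(\cC)\cap V(\Sigma)=\emptyset$. Testing with the structures $\PP(K)$ shows that $\Sigma\Rightarrow\Sigma'$ if and only if $V(\Sigma')\subseteq V(\Sigma)$.

The upset generated by nontrivial groups $K_1,\dots,K_r\in\Fr$ arises from the action of $\prod K_i$ on $\prod P(K_i)$. Indeed, a subgroup has no fixed point there if and only if it projects onto some $K_i$.

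It remains to see that finitely generated upsets are closed under intersection. Suppose that $G\in\Fr$ maps onto $K\in\Fr$ and onto $L\in\Fr$. The image of $G$ in $K\times L$ has trivial Frattini subgroup, since that subgroup projects trivially to both factors. So the common upper bounds of $K$ and $L$ are generated by groups of order at most $|K|\,|L|$.
\end{proof}

\section{Conclusion}

Distributivity holds throughout $\Pfin$, and the unions of cycles are the cyclic part of an explicitly described filter that contains all finite permutation groups. We have not claimed that arbitrary pairs in $\Pfin$ have joins. However, the elements with only finitely many elements above them have joins with everything, and by Corollary~\ref{cor:distributive} they form a distributive sublattice. It contains $\Lat$, and it is determined by its meet irreducible elements.

\begin{question}
Which meet irreducible elements of $\Pfin$ have only finitely many elements above them?
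\end{question}

For clones on infinite sets, our proof of upward closure in Corollary~\ref{cor:alltypes} uses idempotence.

\begin{question}
Is every clone that lies above the clone of a permutation structure equivalent to such a clone?
\end{question}

\end{document}
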